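# An elementary proof of Pisier's formula for the $K_t$-functional of $(L_1(A_0),L_\infty(A_1))$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pisier expressed the $K_t$-functionals of the couples $(\ell_1(A_0),\ell_\infty(A_1))$, $(\ell_1(A_0),c_0(A_1))$ and $(L_1(A_0),L_\infty(A_1))$ exactly in terms of that of $(A_0,A_1)$. We obtain his formulas by minimizing a single numerical sequence. No separation theorem, duality or compactness argument is used.

&nbsp;

We begin with the notation, which is that of real interpolation theory (cf. [2]). Two Banach spaces $A_0,A_1$ form a compatible couple if both are continuously embedded in one Hausdorff topological vector space. For $x\in A_0+A_1$ and $t\ge 0$, put
$$K_t(x;A_0,A_1)=\inf\{\|a\|_{A_0}+t\|b\|_{A_1}\ :\ x=a+b,\ a\in A_0,\ b\in A_1\}.$$
We write $K_t(x)$ when the couple is clear. In a decomposition $x=a+b$, the first term always lies in the first space of the couple and the second term in the second.

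For the scalar couple $(L_1,L_\infty)$, a best decomposition is obtained by truncating at a suitable height:
$$K_t(f;L_1,L_\infty)=\min_{\lambda\ge0}\Big(\int(|f|-\lambda)_+\,d\mu+t\lambda\Big).$$
This example is our guide. In the vector valued case we also look for one height serving all coordinates, but only among the multiples of a small number $h$. Comparing the best multiple with its two neighbours then tells us how to share $t$ among the coordinates.

The statement below is due to Pisier [6, Theorem 1, Corollary 3 and Remark 4]. The couple may vary with the coordinate. We denote by $\ell_1(\{A_0^i\})$ and $\ell_\infty(\{A_1^i\})$ the direct sums in the sense of $\ell_1$ and $\ell_\infty$.

**Theorem 1.** *Let $(A_0^i,A_1^i)$, $i=1,2,\dots$, be a finite or infinite sequence of compatible couples of Banach spaces. For every $x=(x_i)\in\ell_1(\{A_0^i\})+\ell_\infty(\{A_1^i\})$ and every $t>0$,*
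$$K_t(x;\ell_1(\{A_0^i\}),\ell_\infty(\{A_1^i\}))=\sup\Big\{\sum_iK_{t_i}(x_i;A_0^i,A_1^i)\ :\ t_i\ge0,\ \sum_it_i\le t\Big\}.\tag{1}$$

**Proof:** If $x=a+b$ and $\sum t_i\le t$, then
$$\sum K_{t_i}(x_i)\le\sum(\|a_i\|+t_i\|b_i\|)\le\|a\|+t\|b\|.$$
Hence the right side of (1) is at most $K_t(x)$.

For the converse, fix $h>0$. For $n\in\mathbf Z$ let
$$e_i(n)=\inf\{\|a\|_{A_0^i}\ :\ x_i=a+b,\ \|b\|_{A_1^i}\le nh\},\qquad G(n)=\sum_ie_i(n)+tnh,$$
with $\inf\emptyset=\infty$. Each sequence $e_i$ is nonincreasing. Averaging two decompositions shows that it is convex:
$$2e_i(n)\le e_i(n-1)+e_i(n+1).\tag{2}$$
The sequence $G$ is infinite for $n<0$, is finite for large $n$ (because $x$ has a decomposition), and tends to infinity with $n$. So it attains its minimum. Let $m$ be the first integer at which it does. Given $\epsilon>0$, we may choose $x_i=a_i+b_i$ with $\|b_i\|\le mh$ and $\|a_i\|\le e_i(m)+\epsilon2^{-i}$. Letting $\epsilon\to0$, we find
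$$K_t(x)\le G(m).\tag{3}$$

Now put
$$u_i=\frac{e_i(m)-e_i(m+1)}h,\qquad v_i=\frac{e_i(m-1)-e_i(m)}h.$$
By (2) we have $0\le u_i\le v_i\le\infty$, and the inequalities $G(m+1)\ge G(m)$ and $G(m-1)>G(m)$ say that
$$\sum u_i\le t<\sum v_i.$$
We can therefore choose numbers $t_i$ with
$$u_i\le t_i\le v_i,\qquad\sum t_i=t.\tag{4}$$
(Start from $t_i=u_i$, raise $t_1$ towards $v_1$, then $t_2$ towards $v_2$, and so on, and stop when the sum reaches $t$. This takes finitely many steps, since $\sum v_i>t$.)

By (4), the convex sequence $n\mapsto e_i(n)+t_inh$ is no larger at $m$ than at $m\pm1$, so its minimum is at $m$. Take any decomposition $x_i=a+b$, and let $n$ be the integer with $(n-1)h<\|b\|\le nh$. Then
$$\|a\|+t_i\|b\|\ \ge\ e_i(n)+t_inh-t_ih\ \ge\ e_i(m)+t_imh-t_ih.$$
Taking the infimum over the decompositions, summing over $i$ and using (3), we get
$$\sum_iK_{t_i}(x_i)\ \ge\ G(m)-th\ \ge\ K_t(x)-th.$$
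Since $h$ is arbitrary, (1) follows. ∎

**Corollary 2.** *If $x\in\ell_1(\{A_0^i\})+c_0(\{A_1^i\})$, then (1) also holds with $c_0$ in place of $\ell_\infty$.*

**Proof:** Fix a decomposition $x=a'+b'$ with $\|b_i'\|\to0$. In any decomposition $x=a+b$ with $b$ bounded, replace $(a_i,b_i)$ by $(a_i',b_i')$ for $i>N$. The second term is now in $c_0$, and the cost $\|a\|+t\|b\|$ has increased by at most $\sum_{i>N}\|a_i'\|+t\sup_{i>N}\|b_i'\|$, which tends to $0$. So the two $K_t$-functionals agree at $x$. ∎

We turn to functions, and to the main formula of [6] (Theorem 5 there). As in [4, §1.1], a Bochner measurable function is an almost everywhere limit of simple functions supported by sets of finite measure. After a change on a null set, such a function is measurable, has separable range and vanishes outside a $\sigma$-finite set (see also Remark 4).

**Theorem 3.** *Let $(A_0,A_1)$ be a compatible couple of Banach spaces and let $(\Omega,\mathcal A,\mu)$ be any measure space. For every $f$ in the sum of the Bochner spaces $L_1(\mu;A_0)$ and $L_\infty(\mu;A_1)$, and every $t>0$,*
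$$K_t(f;L_1(\mu;A_0),L_\infty(\mu;A_1))=\sup_\phi\int K_{\phi(\omega)}(f(\omega);A_0,A_1)\,d\mu(\omega),\tag{5}$$
*where $\phi$ ranges over the measurable functions $\phi\ge0$ with $\int\phi\,d\mu\le t$.*

**Proof:** Write $f=f_0+f_1$. Neither side changes if we restrict to a $\sigma$-finite set carrying $f_0$ and $f_1$, so we take $\mu$ to be $\sigma$-finite and nonzero. The integrand is measurable, because
$$(s,a,b)\mapsto K_s(a+b)=\inf_{z\in A_0\cap A_1}\big(\|a-z\|_{A_0}+s\|b+z\|_{A_1}\big)$$
is upper semicontinuous on $[0,\infty)\times A_0\times A_1$. Call the left side $N(f)$ and the right side $C(f)$. Both are seminorms. Integrating $K_\phi(f)\le\|f_0\|_{A_0}+\phi\|f_1\|_{A_1}$, which holds pointwise for every decomposition, gives $C\le N$.

Let $\epsilon>0$. For $j=0,1$, take a sequence in $A_j$ which contains $0$ and whose closure contains the range of $f_j$. Let $g_j(\omega)$ be its first term $y$ such that $\|f_j(\omega)-y\|\le\epsilon\|f_j(\omega)\|$. Then $g_j$ is measurable and countably valued, and $g=g_0+g_1$ satisfies
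$$N(f-g)\le\epsilon\big(\|f_0\|_{L_1(A_0)}+t\|f_1\|_{L_\infty(A_1)}\big).\tag{6}$$
Up to a null set, $\Omega$ is a countable disjoint union of sets $\Omega_i$, of measure $w_i\in(0,\infty)$, on which $g_0$ and $g_1$ are constant. Let $x_i$ be the value of $g$ on $\Omega_i$, and let $A_0^i$ be $A_0$ with its norm multiplied by $w_i$. Each decomposition of $(x_i)$ in $\ell_1(\{A_0^i\})+\ell_\infty(A_1)$ gives a decomposition of $g$ with the same norms. So Theorem 1 yields
$$N(g)\le\sup_{\sum t_i\le t}\sum_iK_{t_i}(x_i;A_0^i,A_1)=\sup_{\sum t_i\le t}\sum_iw_iK_{t_i/w_i}(x_i;A_0,A_1)\le C(g),$$
where for the last inequality we take $\phi=t_i/w_i$ on $\Omega_i$. Consequently
$$N(f)\le C(g)+N(f-g)\le C(f)+2N(f-g),$$
and (6) gives $N(f)\le C(f)$ when $\epsilon\to0$. ∎

**Remark 4.** The reduction to a $\sigma$-finite measure is also the first step in [6]. It relies on the above meaning of Bochner measurability. If $L_\infty(\mu;A_1)$ is enlarged to contain functions without $\sigma$-finite support, (5) can fail, even for a counting measure.

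Indeed, let $A_0$ be the space of sequences with $\|a\|=\sup_k|a_k|/k<\infty$, and let $A_1$ be the space of convergent sequences with the norm $\sup|b_k|+|\lim b_k|$. The element $x=(1,1,\dots)$ has norm $2$ in $A_1$, while cutting it after a large number of coordinates shows that $K_s(x)\le s$. Let $f$ be constantly equal to $x$ on an uncountable set with counting measure. The right side of (5) is at most $t$. The left side is $2t$, since every integrable function vanishes somewhere.

**Remarks.** (i) In [6], formula (1) is first proved for finitely supported $x$, by a minimax argument based on the Hahn-Banach theorem. The restriction on the support is then removed by an ultrafilter argument due to Maurey. Our proof of Theorem 1 replaces both steps, since it does not distinguish finite sums from infinite ones. The passage from Theorem 1 to Theorem 3 is Pisier's reduction to weighted sequences, except that conditional expectations are not needed. For applications of (5) we refer to [6] and [1].

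(ii) The numbers $e_i(n)$ are values of the classical $E$-functional of best approximation (cf. [5] and [2, Chapter 7]). The closest work after [6] that we know of is by Ericsson [3], who gives exact formulas for the $E$- and $K$-functionals of pairs $(X(A),\ell_\infty(B))$, with $X$ a lattice, and generalizes Pisier's formula. We have seen only the abstract of [3] and cannot compare the arguments in detail. We claim no priority for using the $E$-functional in this problem.

(iii) Up to signs, $K$ is the Legendre transform of $E$. From this point of view (1) is an instance of the formula for the conjugate of a sum of convex functions, and (4) is a discrete form of the sum rule for subdifferentials. See [7, Theorems 16.4 and 23.8] for finite sums and [8] for series. We use none of these results. With a continuous height one has to deal with minima that may not be attained, with discontinuity at the end of the domain, and with differentiating an infinite sum. Restricting the height to $h\mathbf Z$ removes all three points, at the cost of the error $th$.

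**Remark 5.** The triangle inequality enters the proof of Theorem 1 only through (2), and it can be dispensed with if one accepts a factor $2$. Let $(A_0,A_1)$ be a quasi-Banach couple, let $0<r<\infty$ and $x\in\ell_r(A_0)+\ell_\infty(A_1)$, and put
$$D_t=\sup\Big\{\Big(\sum K_{t_i}(x_i)^r\Big)^{1/r}\ :\ t_i\ge0,\ \sum t_i^r\le t^r\Big\}.$$
Remark 9 of [6] records the easy estimate $D_t\le cK_t(x;\ell_r(A_0),\ell_\infty(A_1))$. In the other direction we have
$$K_t(x;\ell_r(A_0),\ell_\infty(A_1))\le2D_t.\tag{7}$$
To see this, take $\lambda>D_t/t$ and let $e_i=\inf\{\|a\|:x_i=a+b,\ \|b\|\le\lambda\}$. Then $K_s(x_i)\ge\min(e_i,s\lambda)$ for all $s\ge0$. If $\sum e_i^r>(t\lambda)^r$, we could choose $0\le t_i\le e_i/\lambda$ with $\sum t_i^r=t^r$, and this would give $D_t\ge t\lambda$, a contradiction. Hence, arguing as for (3),
$$K_t(x)\le\Big(\sum e_i^r\Big)^{1/r}+t\lambda\le2t\lambda,$$
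and (7) follows on letting $\lambda$ decrease to $D_t/t$. This observation may overlap with [3].

&nbsp;
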